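# Geometrization and topological classification of 3-manifolds defined by vector-colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erokhovets found the canonical geometric decomposition of the orientable quotients of a real moment-angle 3-manifold by freely acting subgroups of $\mathbb Z_2^m$. We remove both hypotheses, orientability and freeness. In the two principal cases we then strengthen the decomposition to a complete classification. Two orientable 3-dimensional small covers, or two real moment-angle 3-manifolds, are homeomorphic if and only if the summands of their coloured polytopes are related by mutations along 4-belts.

## 1. Introduction

Let $P$ be a simple 3-polytope with $m$ facets. A *vector-colouring of rank $r$* assigns to each facet $F$ a non-zero vector $\lambda(F)\in G=\mathbb Z_2^r$, so that the colours span $G$. Put
$$N(P,\lambda)=P\times G/\!\sim,\qquad (p,g)\sim(p,g')\iff g-g'\in\langle\lambda(F):p\in F\rangle .$$
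When the construction is applied to a part of $P$, the group $G$ is replaced by the span of the colours that occur.

The space $N(P,\lambda)$ is a closed manifold exactly when the distinct colours at each vertex are linearly independent. It is orientable exactly when some linear form equals $1$ on all colours [E2]. We call $\lambda$ *independent* if the three colours at each vertex are distinct and independent. There are two principal families.

- **(R)** The $m$ colours form a basis. Then $N(P,\lambda)$ is the real moment-angle manifold $\mathbb R\mathcal Z_P$.
- **(S)** $G$ has a basis $a,b,c$, the colours lie in $C=\{a,b,c,d\}$ with $d=a+b+c$, and adjacent facets have different colours. These are exactly the orientable 3-dimensional small covers [DJ, NN]. Every permutation of $C$ is linear.

In general $N(P,\lambda)=\mathbb R\mathcal Z_P/\ker\lambda$, and $\lambda$ is independent exactly when $\ker\lambda$ acts freely.

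A *$k$-belt* is a cyclic sequence of $k$ facets, adjacent exactly when consecutive, no three of which share a vertex. A polytope is *flag* if it is not a simplex and has no 3-belts. Cutting along all 3-belts writes $P$ uniquely as a connected sum, along vertices, of simplices and flag polytopes. We call these its *summands*.

### Previous results

Erokhovets [E1] gave the prime, JSJ and minimal geometric decompositions of $N(P,\lambda)$ when $\lambda$ is independent and the manifold is orientable. For non-free actions he later determined when the quotient is a manifold, a 3-sphere or a rational homology 3-sphere [E2].

The theorem of [E1] does not decide when two coloured polytopes give the same manifold. For small covers this was known over prisms (Cao and Lü [CL]) and over flag polytopes without 4-belts (Buchstaber, Erokhovets, Masuda, Panov and Park [BEMPP]). Both results use cohomology and allow non-orientable manifolds. In both, the manifold has a single geometric piece. Lü and Yu [LY] and Nishimura [N] gave operations that generate all 3-dimensional small covers. For complex moment-angle manifolds there are rigidity theorems of Fan, Ma and Wang [FMW]. I know of no classification of either (R) or (S) over arbitrary simple 3-polytopes.

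### Decomposition for all colourings

Erase every edge of $P$ between facets of equal colour. This leaves a *map*: a ball whose boundary is divided into coloured regions by disjoint circles and trivalent graphs. A simple closed curve on the boundary is *reducing* if:

- it crosses the graph transversally $0$, $2$ or $3$ times;
- the $\rho=1$, $2$ or $3$ colours along it are independent;
- on neither side is the graph *trivial*, that is, empty, one arc or one tripod, respectively.

Cut along a disc spanning a reducing curve, and cap both halves trivially. Repeat until no reducing curve remains.

**Theorem A.** *Let $N=N(P,\lambda)$ be any closed manifold defined by a vector-colouring of rank $r$. The process terminates. Suppose it makes cuts of ranks $\rho_1,\dots,\rho_s$ and ends with maps of ranks $r_0,\dots,r_s$, defining manifolds $N_0,\dots,N_s$.*

1. *Every $N_i$ is irreducible, and*
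$$N\cong \mathop{\#}_{i} N_i^{\#2^{r-r_i}}\ \#\ E^{\#\beta},\qquad \beta=1+\sum_j2^{r-\rho_j}-\sum_i2^{r-r_i}.$$
*Here $E=S^2\times S^1$ if $N$ is orientable, and $E$ is the twisted $S^2$-bundle over $S^1$ otherwise.*
2. *Either $N_i=S^3$, or its map is a simple polytope with an independent colouring in which every 3-belt has rank 2. The triangles spanning these belts lift to two-sided projective planes. Cutting along them and coning off gives copies of the orbifolds $N(R,\lambda)$, where $R$ runs over the summands of this polytope.*
3. *$N(R,\lambda)$ is spherical if $R$ is a simplex and Euclidean if $R$ is a cube. Otherwise the preimage of the canonical squares and free quadrangles of $R$ (see §2) cuts it into finite-volume orbifolds modelled on $\mathbb H^3$ and $\mathbb H^2\times\mathbb R$. The orientation cover is a manifold, and this decomposition lifts to its minimal geometric decomposition.*

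### Classification

Let $(P,\lambda)$ belong to (R) or (S). A 4-belt $(F_1,F_2,F_3,F_4)$ is spanned by a square that cuts $P$ into halves $P_\pm$. A **mutation** does two things:

- it reglues $P_+$ by the reflection of the square that exchanges its sides in $F_1,F_3$ and preserves the other two sides;
- it interchanges the colours $\lambda(F_1)$ and $\lambda(F_3)$ throughout $P_+$.

By Steinitz's theorem the result is a coloured polytope in the same family. It has $m$ facets, and it is flag if $P$ is. Two coloured polytopes are *mutation equivalent* if they are related by mutations and isomorphisms. Isomorphisms may rename the colours.

The uncoloured move is an instance of Bosio's puzzle moves, which preserve complex moment-angle manifolds [B]. The following is our main result. It is analogous to Greene's mutation theorem for alternating links [G], although the proof is unrelated.

**Theorem B.** *Let $(P,\lambda)$ and $(P',\lambda')$ both belong to (R), or both to (S). Then $N(P,\lambda)\cong N(P',\lambda')$ if and only if $P$ and $P'$ have equally many simplex summands and their flag summands can be paired so that paired summands are mutation equivalent.*

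**Corollary C.**

1. *Let $P$ be almost Pogorelov, that is, flag with every 4-belt surrounding a facet. Then, within (R) or within (S), the manifold $N(P,\lambda)$ determines $(P,\lambda)$ up to isomorphism.*
2. *The right-angled Coxeter groups of two flag simple 3-polytopes have isomorphic commutator subgroups if and only if the polytopes are mutation equivalent.*

Theorem B does not extend to arbitrary colourings. Let $P$ be a compact right-angled hyperbolic polytope. Its double along a $k$-gonal facet is again such a polytope, so has no 4-belts, and it has $2m-2-k$ facets. The manifold $\mathbb R\mathcal Z_P$ is defined by a colouring of rank $m-1$ of this double. Different values of $k$ therefore give inequivalent polytopes with the same manifold and the same rank. We do not classify non-orientable small covers here.

## 2. The canonical decomposition

We use the following results of [E1].

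**Theorem E.** *Let $P$ be flag.*

1. *If $P$ is not a cube, there is a unique family of 4-belts, spanned by disjoint "canonical squares", that cuts $P$ into polytopes $R_v$ of the following kinds: almost Pogorelov polytopes without adjacent quadrangles, and prisms over polygons with at least five sides. Adjacent prisms are required to have their bases in different facets of the common belt.*
2. *Call a quadrangle of a polytope of the first kind "free" if it is not a canonical square. Delete the canonical squares and free quadrangles from $R_v$. The remainder $Q_v$ is a finite-volume right-angled polyhedron in $\mathbb H^3$, or a product $L_v\times I$ with $L_v$ a finite-area right-angled hyperbolic polygon. The deleted faces correspond to the ideal vertices of $Q_v$, or of $L_v$.*
3. *Let $\lambda$ be independent and $N(P,\lambda)$ orientable. Then $N(P,\lambda)$ is aspherical and irreducible. If $P$ is not a cube, the preimage $\mathcal S$ of the deleted faces is its minimal geometric decomposition, which is unique up to isotopy. The components of $\mathcal S$ are tori, except over a free quadrangle whose colour lies in the span of its neighbours' colours. There they are one-sided Klein bottles.*

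Let $\mathcal T$ be the tree with vertices $v$ and one edge for each canonical square. Its vertices are called *hyperbolic* or *Seifert* according to the kind of $Q_v$. Add a pendant edge for each free quadrangle to obtain $\mathcal T^+$. The belt of such a *free edge* consists of the four neighbours of the quadrangle.

Let $G_v$ and $G_e$ be the spans of the colours of $Q_v$ and of the belt of $e$. The *pieces* are the components of the manifold cut along $\mathcal S$. The pieces over $v$ correspond to the cosets of $G_v$. Their boundary tori over $e$ correspond to the cosets of $G_e$.

An *axis* of $e$ is a pair of opposite facets in its belt. On a boundary torus over $e$, an axis determines a *direction* in rational homology: that of the segments running between its two facets. The two directions are distinct. In a Seifert piece the fibres have the direction of the *base axis*, which consists of the two bases of the prism. The Seifert fibration of such a piece is unique up to isotopy (see [AFW, §1.5] and [S, §3]).

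We call the edges and vertices of $L_v$ its *sides* and *corners*.

## 3. Proof of Theorem A

**Termination.** A non-trivial side of a reducing curve contains a cycle of the graph, and hence a region missing the curve. So both new maps have fewer regions than the old one, and the process terminates.

The graph of a final map is connected or empty. It has no bridge, since the colours on the two sides of an edge differ. If it has vertices, it has no 2-edge cut. It is therefore empty, a circle, a theta graph or, by Steinitz's theorem, the graph of a simple polytope.

In the first three cases the map is $\{x\in S^3:x_1,\dots,x_j\ge0\}$ with $j\le3$ independent colours, so $N_i=S^3$. In the last case the colouring is independent. No 3-belt gives a reducing curve, so each has colours of the form $x,y,x+y$.

**The connected sum.** A cutting disc is modelled on $\{x\in S^2:x_1,\dots,x_\rho\ge0\}$, and a trivial cap on the corresponding part of the 3-ball. Their preimages consist of $2^{r-\rho}$ spheres and balls, respectively. Thus $N$ is obtained from $2^{r-r_i}$ copies of each $N_i$ by deleting balls and gluing the boundary spheres in pairs.

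The gluing graph is connected and has first Betti number $\beta$. A spanning tree gives the connected sum of the copies, and each other edge adds an $S^2$-bundle over $S^1$. Orientations do not matter, because any colour reverses the orientation of an orientable $N_i$. In a non-orientable manifold, a summand $S^2\times S^1$ can be replaced by the twisted bundle. This proves the formula.

**Projective planes and geometric pieces.** Four copies of a triangle coloured $x,y,x+y$ form a projective plane. It is two-sided because the triangle is two-sided in the polytope. Shrinking the triangle to a vertex cones it off. This proves (2).

For a summand $R$, put $\hat\lambda=(\lambda,1)$. Any three distinct vectors of this form are independent, so $X=N(R,\hat\lambda)$ is an orientable manifold with an independent colouring. Either $N(R,\lambda)=X$, or $N(R,\lambda)=X/\tau$ with $\tau=(0,1)$. The involution $\tau$ reverses orientation. Its fixed points are isolated and lie over the vertices of rank 2.

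The decomposition of Theorem E is invariant under $\tau$, and $\tau$ acts isometrically on its pieces. The same holds for the spherical and Euclidean structures over the simplex and the cube. Passing to the quotient proves (3).

**Irreducibility.** The manifold $X$ is irreducible: it is $S^3$ or $\mathbb RP^3$, or Theorem E applies. A sphere in the regular part of $X/\tau$ lifts to disjoint spheres $\Sigma$ and $\tau\Sigma$. Let $B$ be a ball bounded by $\Sigma$. If $\tau\Sigma\subset B$, then the other side of $\Sigma$ lies in the ball $\tau B$, so it too is a ball. We may therefore choose $B$ disjoint from $\tau\Sigma$. Then $B\cap\tau B=\varnothing$, and $B$ projects to a ball without singular points.

So $N_i$ cut along the projective planes has irreducible components. A transverse sphere meets these planes in two-sided circles, and such circles bound discs in the planes. The usual innermost-disc argument now shows that $N_i$ is irreducible. ∎

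## 4. Mutations

From now on all colourings belong to (R) or (S).

**Proposition 1.** *A mutation does not change the manifold.*

*Proof.* Write $\lambda_i=\lambda(F_i)$ and $t=\lambda_1+\lambda_3$. Let $A$ be the automorphism of $G$ that interchanges the colours $\lambda_1,\lambda_3$ and fixes the other colours. Then $Ag\in\{g,g+t\}$ for all $g$.

Write the square as $[0,1]^2$, with $F_1$ at $x=0$ and $F_3$ at $x=1$. Its preimage is a union of flat tori. The new manifold is obtained by regluing the preimage of $P_+$ by
$$\mu[x,y,g]=[1-x,y,Ag].$$
Develop one of the tori in the plane, starting from the square labelled $g$. The square $[2,3]\times[0,1]$ has label $g+t$. Hence $\mu$ preserves this torus, and is given on it by $(x,y)\mapsto(1-x,y)$ or $(3-x,y)$. The element $\lambda_1$ acts by $(x,y)\mapsto(-x,y)$.

On each torus, therefore, $\mu$ differs from $\lambda_1$ by a translation and is isotopic to it. Since $\lambda_1$ extends over the preimage of $P_+$, the manifold is unchanged. ∎

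Until §8, the polytopes $P$ and $P'$ are flag and are not cubes. We first give a local criterion for mutation equivalence.

In case (S), call an edge of $\mathcal T^+$ or a vertex of $\mathcal T$ *thin* if its group has rank 2, that is, if it uses only two colours. The other two colours are its *spare* colours. In case (R) nothing is thin.

In case (S), a Seifert vertex whose sides use $j$ colours has *type* $\mathrm I_j$ if its bases have the same colour ($j\le3$), and type $\mathrm{II}_j$ otherwise ($j\le2$). In case (R) there is only one type.

**Definition.** A *match* between $(P,\lambda)$ and $(P',\lambda')$ consists of:

- an isomorphism $\mathcal T\to\mathcal T'$, written $v\mapsto v'$ and $e\mapsto e'$, preserving the kinds of vertices;
- for each edge, a bijection of axes under which monochrome axes correspond exactly to monochrome axes;
- for each thin edge, a bijection of spare colours.

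Call $v$ *exact* if one isomorphism $R_v\to R'_{v'}$ induces these data at all edges at $v$. In case (S), this isomorphism must come with a permutation $\theta_v$ of $C$ that matches the colourings, including those of free quadrangles, and induces the spare bijections. The data are required to satisfy:

- **(M1)** Every hyperbolic vertex is exact.
- **(M2)** Corresponding Seifert vertices have the same type and number of sides, and their base axes correspond.
- **(M3)** At a vertex of type $\mathrm I_1$, all the spare bijections coincide. At a vertex of type $\mathrm I_2$, each spare bijection takes the colour unused in $Q_v$ to the colour unused in $Q'_{v'}$.

Matches can be composed and inverted.

**Proposition 2.** *Matched coloured polytopes are mutation equivalent.*

*Proof.* **Step 1: making a Seifert vertex $v$ exact.** Choose two sides of $L_v$ and one of the two intervals of corners between them. These sides and the two bases form a 4-belt. Mutate along it, exchanging the two sides. This *reversal* reverses the interval. It also interchanges the colours of the two sides, in the interval and in all branches attached to it. If the sides meet at a finite corner there is no belt, but then the operation is trivial or is an isomorphism of the whole coloured polytope, so it is still allowed.

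By uniqueness in Theorem E, the new polytope has the evident canonical decomposition. Carrying axes and spare colours along with the move gives a match that is exact away from $v$. We may therefore perform reversals on either polytope and treat the Seifert vertices one at a time.

Reversals of length two realize all permutations of the corners. This settles case (R).

In case (S), call a corner a *change* if its sides have different colours. Finite corners are changes, and the match preserves which ideal corners are changes. With at most two side colours, the positions of the changes determine the colouring of $Q_v$ up to renaming. After permuting the corners, (M3) makes $v$ exact. Note that type II has no thin edges.

It remains to treat type $\mathrm I_3$. Identify the side colours with $\mathbb Z/3$. Going round $L_v$, label each corner by the colour difference $+$, $-$ or $0$. A reversal acts on the labels by
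$$(\delta_1,\dots,\delta_p)\mapsto\begin{cases}(\delta_p,\dots,\delta_1),&\sum\delta_i\ne0,\\(-\delta_p,\dots,-\delta_1),&\sum\delta_i=0.\end{cases}$$
So a zero corner can be moved anywhere, and two adjacent non-zero corners can be interchanged without changing the word. Collect the zeros in one place.

Three colours occur, so the cyclic word of the $n$ non-zero labels is not alternating. Choose the identification with $\mathbb Z/3$ so that it reads $(+,+,w)$, and put the zeros after $w$. If $n=3$, the word is $(+,+,+)$. Otherwise we may use reversals of length three. They move a block $(+,+)$ or $(-,-)$ past any letter, and they exchange $(+,+,+)$ with $(-,-,-)$.

Move the block $(+,+)$ next to a plus of $w$, and change all three signs. Move the resulting block $(-,-)$ next to a minus of $w$, and change all three signs again. This interchanges a plus and a minus of $w$. Thus $w$ can be permuted arbitrarily, and any three minuses can be replaced by pluses. We reach the word $+^{\,n-j}-^{\,j}$ with $j\le2$. Here $j$ is determined by $n-2j\equiv0\pmod3$.

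Do this for both polytopes, and put the corners in corresponding order. The coloured prisms are now isomorphic. However, the isomorphism may induce the wrong spare bijection at a zero corner.

To correct this, bring that corner in front of the block $(+,+)$. Pass from $(0,+,+)$ to $(+,+,0)$ by one reversal, return by two reversals of length two, and interchange the two plus corners. The word and the order of the corners are restored. The branch at the zero corner has undergone three transpositions of colours. Their product fixes the two colours of its belt, so it interchanges the spare colours. Now undo the preparatory moves. No other zero corner is affected. Repeating this makes $v$ exact.

**Step 2: gluing.** All vertices are now exact. Root $\mathcal T$ and work outwards. At an edge $e=vw$, the isomorphisms at $v$ and $w$ give two isomorphisms between the belts of $e$ and $e'$. They agree on axes, so at most two mutations at $e$, moving the outer branch, make them equal. In case (S) we compose the permutations $\theta$ on that branch with the recolouring.

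Then $\theta_v$ and $\theta_w$ agree on the colours of the belt. If there are at least three such colours, they agree everywhere. If $e$ is thin, no recolouring took place, and they also agree on the spare colours. At the end the isomorphisms glue to an isomorphism of coloured polytopes. ∎

## 5. Recovering the tree

Let $f\colon N=N(P,\lambda)\to N'=N(P',\lambda')$ be a homeomorphism. By Theorem E we may assume $f(\mathcal S)=\mathcal S'$. Then $f$ takes hyperbolic pieces to hyperbolic pieces and Seifert pieces to Seifert pieces. In §§5–7 we construct a match from $f$.

**Lemma 3.** *Two boundary tori of a piece lie over the same edge of $\mathcal T^+$ if and only if their images do. The map $f$ preserves which edges are free. In case (S), it takes the whole preimage of each edge or vertex to the preimage of an edge or vertex, and it preserves thinness.*

*Proof. Case (R).* Consider the dual graph of $\mathcal S$. A facet that meets both sides of a canonical square belongs to its belt. All our groups are coordinate subspaces, so
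$$G_v\cap G_w=G_e\quad(e=vw),\qquad (G_v+G_w)\cap(G_v+G_u)=G_v,$$
where $u\neq w$ are neighbours of $v$ in $\mathcal T$.

By the first identity, tori over canonical squares give simple edges of the dual graph. A free quadrangle $q$ at $v$ gives $|G_v/G_e|>1$ parallel edges between a piece $X$ over $v$ and $\lambda(q)X$. Different quadrangles give different neighbours of $X$. So the free edges at $X$ are recognized as the bundles of parallel edges.

Let $XY$ and $XZ$ be distinct simple edges. If they lie over the same edge $vw$, choose $g\in G_w\setminus G_v$. Then $gX$ is a second common neighbour of $Y$ and $Z$ along simple edges. If they lie over different edges $vw$ and $vu$, such a common neighbour must lie over $v$, and by the second identity it equals $X$. So the dual graph recognizes this case too.

*Case (S).* Over a non-thin edge lies one separating torus or, if the edge is free, one Klein bottle. Over a thin edge lie two tori or, if the edge is free, one torus.

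If $v$ is thin, $Q_v$ has no finite vertex. So $v$ has degree at least three in $\mathcal T^+$, and all its edges are thin. Regard the added leaves as non-thin. Each thin edge $e$ then lies on a path of thin edges with thin inner vertices and non-thin ends. This path can be chosen to avoid any one given edge other than $e$.

The two sheets over the path join at its ends. They give a loop in $N$ that crosses each torus over the path once and meets no other component of $\mathcal S$. Hence a torus over $e$ is non-zero in $H_2(N;\mathbb Z_2)$, and is not homologous to a component over another edge. Two tori over the same edge are homologous. This recognizes the preimage of each edge, and whether the edge is thin or free.

Finally, a piece lies over a thin vertex exactly when it has just one boundary torus over some thin edge. The two pieces over a thin vertex meet the same three or more edges, so their images lie over one vertex. ∎

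Let $X_v$ be the piece containing $Q_v\times\{0\}$, and let $v'$ be the vertex under $f(X_v)$. For $e=vw$, the pieces $X_v$ and $X_w$ meet along the torus $T_e$ containing the square labelled $0$. Let $e'$ be the edge under $f(T_e)$. By Lemma 3, the resulting map $\mathcal T\to\mathcal T'$ is bijective on the edges at each vertex. It is a covering of a tree, and hence an isomorphism.

## 6. Rigidity of the hyperbolic pieces

**Lemma 4.** *A finite-volume right-angled polyhedron $Q\subset\mathbb H^3$ has at least six facets, and each triangular facet has at least two ideal vertices. Moreover:*

*(a) A 2-dimensional subspace of $\mathbb R^{3,1}$ contains at most two facet normals. In particular, at most two facets are orthogonal to both of two distinct planes, and two facets have at most two common neighbours.*

*(b) No plane $H$ meeting the interior of $Q$ has two facets $F,F'$ on opposite closed sides of it and is orthogonal to all the other facets.*

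*Proof.* Suppose $Q$ has $p$ facets, $t$ finite vertices and $u$ ideal vertices. Euler's formula gives $p=2+u+t/2$. Every facet has positive area, so its finite vertices plus twice its ideal vertices number at least five. This proves the statement about triangles. Summing over facets gives $3t+8u\ge5p$, that is, $p\ge12-2u$. Together with $p\ge 2+u$, this gives $p\ge6$.

A linear relation among three normals would make a defining inequality redundant or the interior empty. This proves (a).

In (b), the facet $F$ has at most two neighbours other than $F'$, by (a). So $F$ is a triangle, and its side $F\cap F'$ lies in $H$. The other two neighbours are orthogonal to both $H$ and $F$, and hence to that side. The triangle has two right angles, which is impossible. ∎

An isometry of a complete connected Riemannian manifold is *dissecting* if its fixed set separates. It is then a reflection in a totally geodesic hypersurface with exactly two complementary components, called its *sides* [AKLM, 2.7]. We use the following theorem ([D, Theorem 4.1], [AKLM, Theorem 3.5]). A discrete group generated by dissecting isometries acts simply transitively on the chambers cut out by its dissecting elements, and the reflections in the walls of one chamber are Coxeter generators.

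**Proposition 5.** *Let $Q$ be as in Lemma 4, with facets $F_1,\dots,F_p$ coloured by a basis $s_1,\dots,s_p$. The only dissecting isometries of the hyperbolic manifold $X=N(Q,\lambda)$ are $s_1,\dots,s_p$.*

*Proof.* The $s_i$ are dissecting, and the interior of $Q=Q\times\{0\}$ is an intersection of their sides. Let $W$ be the group generated by all dissecting isometries. It is finite because $X$ has finite volume. Realize this Coxeter group as a reflection group in a Euclidean space $V$.

The chambers of $X$ and of $V$ are both indexed by $W$. In both, the chambers adjacent to $w$ are the chambers $ws$, with $s$ a Coxeter generator, and the common wall belongs to $wsw^{-1}$. So galleries correspond, and the sides in $X$ correspond to the half-spaces of mirrors in $V$. Intersections of half-spaces are convex. It follows that:

$(*)$ *An intersection of sides in $X$ is connected. It is non-empty exactly when the corresponding intersection in $V$ is non-empty.*

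The unit roots $e_i$ of the commuting reflections $s_i$ are orthonormal. Choose their signs so that the interior of $Q$ corresponds to $\Omega=\{x:(x,e_i)>0\text{ for all }i\}$.

Suppose $\sigma\notin\{s_1,\dots,s_p\}$ is dissecting, with unit root $\alpha$. Put $\alpha_i=(\alpha,e_i)$ and $J=\{i:\alpha_i\ne0\}$. Then $|J|\le4$. This is clear if $\alpha$ lies in an irreducible factor of rank at most four. The other factors have type $A$, $B$, $D$ or $E$. There every non-zero $|\alpha_i|$ is at least $1/2$, while $\sum\alpha_i^2\le1$.

Suppose the mirror of $\sigma$ meets $\Omega$. Its fixed set in $X$ meets the interior of $Q$ in disjoint plane sections. By $(*)$ they leave exactly two components, so there is only one section. Call its plane $H_\sigma$.

For $i\notin J$, there are chambers in $\Omega$ on both sides of the mirror that have a wall in $e_i^\perp$. Hence $H_\sigma$ crosses $F_i$. It does so orthogonally, since $\sigma$ and $s_i$ commute.

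Conjugating $\sigma$ by products of the $s_i$ changes the signs of the $\alpha_i$ arbitrarily. Distinct conjugates whose mirrors meet $\Omega$ give distinct planes, all orthogonal to every $F_i$ with $i\notin J$. Let $V_0$ be the span of the $e_i$. There are four cases.

- **$J=\varnothing$.** The mirror meets $\Omega$, and $H_\sigma$ is orthogonal to all facets. The neighbours of any one facet contradict Lemma 4(a).
- **$J=\{i,j\}$ and $\alpha\in V_0$.** Give $\alpha_i$ and $\alpha_j$ opposite signs. The chambers of $\Omega$ with a wall in $e_i^\perp$ lie on one side of the mirror, and those with a wall in $e_j^\perp$ on the other. So $F_i$ and $F_j$ lie on opposite sides of $H_\sigma$, contradicting Lemma 4(b).
- **All other cases with $|J|\le3$.** Since $\sigma\ne s_i$, either $\alpha\notin V_0$ or $|J|=3$. In the first case all $2^{|J|}$ conjugate mirrors meet $\Omega$. In the second, at least the three with mixed signs do. So two distinct planes are orthogonal to $p-|J|\ge3$ facets, contradicting Lemma 4(a).
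- **$|J|=4$.** Take the sign patterns $(+,+,-,-)$, $(+,-,+,-)$ and $(+,-,-,+)$. The three roots are independent, and their mirrors contain the point $\sum_{i\in J}e_i/|\alpha_i|+\sum_{i\notin J}e_i$ of $\Omega$. By $(*)$, the three planes cut $Q$ into eight regions. But they are orthogonal to at least two facets, so their normals lie in a 2-dimensional space. Such planes give at most six regions.

Each case is impossible. ∎

**Proposition 6.** *Let $v$ be hyperbolic and $X=X_v$. There are an isometry $\varphi$ between the interiors of $X$ and $f(X)$, and an isomorphism $\theta\colon G_v\to G'_{v'}$, such that $\varphi g=\theta(g)\varphi$ for all $g\in G_v$. The maps $\varphi$ and $f$ induce the same bijection of boundary tori and the same maps on their first homology.*

*Proof.* By Mostow–Prasad rigidity, $f|_X$ is homotopic to a unique isometry $f_0$, which agrees with $f$ on the boundary tori in the stated sense. In case (R), Proposition 5 shows that $\varphi=f_0$ works.

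In case (S), consider the homeomorphisms of $N$ that preserve $X$, preserve the preimage of every edge of $\mathcal T^+$, and act trivially on $H^1(N;\mathbb Z_2)$. Let $\Gamma$ be the finite group of isometries of $X$ homotopic to their restrictions.

The group $H^1(N;\mathbb Z_2)$ is spanned by the classes $u_F$ dual to the preimages of the facets [DJ]. So $G$ acts trivially on it, and likewise for $N'$. By Lemma 3, $\Gamma$ contains both $G_v$ and $f_0^{-1}G'_{v'}f_0$, and these subgroups have the same order.

*Claim: $G_v$ is its own normalizer in $\Gamma$.*

Suppose $\gamma\in\Gamma\setminus G_v$ normalizes $G_v$. It induces a non-trivial symmetry $\sigma$ of $Q_v$ that fixes every ideal vertex. Let $F$ be a facet of $Q_v$ with $\sigma F\ne F$. Since $\gamma$ fixes the restrictions of all classes from $N$, we have $(u_F+u_{\sigma F})|_X=0$.

Any sequence of facets of $Q_v$ whose colours sum to zero defines a loop in $X$ crossing just those facets. Evaluating on these loops shows that the indicator function of $\{F,\sigma F\}$ on the facets of $Q_v$ is $\xi\circ\lambda$, for some linear form $\xi$ on $G$. A non-zero form equals $1$ on two or four colours of $C$, and four is impossible here. Thus each *pair* $\{F,\sigma F\}$ is the set of all facets of $Q_v$ whose colours lie in a certain two-element subset of $C$.

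Suppose there are two different pairs, with union $B$. Their colour sets are different. They also overlap, since $Q_v$ has more than four facets. So the facets outside $B$ all have the same colour, and all their neighbours lie in $B$. There are at least two such facets. By Lemma 4(a), they are triangles and $|B|=4$. In particular, different pairs are always disjoint.

A triangle $\Delta\notin B$ has a side with two ideal ends, and $\sigma$ preserves this side. The other facet $F$ containing it lies in $B$, so $\sigma$ moves it. Hence $\sigma F=\Delta$. The pair $\{F,\Delta\}$ then meets one of the two original pairs without being equal to it, a contradiction.

So $\sigma$ exchanges two facets and fixes the normals of all the others. By Lemma 4, these normals span a space of dimension at least three. Since $\sigma$ has finite order, it is a reflection in a plane. This plane contradicts Lemma 4(b), and the claim follows.

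A proper subgroup of a finite 2-group is properly contained in its normalizer. So $G_v$ is a Sylow 2-subgroup of $\Gamma$. It is abelian and self-normalizing, so Burnside's normal complement theorem gives
$$\Gamma=K\rtimes G_v,\qquad |K|\text{ odd}. \tag{1}$$

At most two boundary tori of $X$ lie over each edge, so $K$ preserves every boundary torus $T$. An element of $K$ acts on $H_1(T;\mathbb Z)$ with order 1 or 3. An element of order 3 in $GL_2(\mathbb Z)$ fixes no non-zero vector modulo 2.

On the other hand, $K$ fixes the image of $H^1(N;\mathbb Z_2)$ in $H^1(T;\mathbb Z_2)$. This image is non-zero: the four colours of the belt satisfy a linear relation, which gives a loop in $T$ on which some $u_F$ is non-zero. Hence $K$ acts trivially on $H_1(T;\mathbb Z)$.

By Sylow's theorem and (1), $f_0^{-1}G'_{v'}f_0=\kappa G_v\kappa^{-1}$ for some $\kappa\in K$. Take $\varphi=f_0\kappa$. ∎

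The isometry $\varphi$ descends to an isometry $Q_v\to Q'_{v'}$, which transforms the colours by $\theta$. In particular, $\varphi$ takes axis directions to axis directions.

We record one more consequence of (1). If $v$ is thin, with colours $a,b$, then $a$ and $b$ reverse orientation, and $a+b$ acts as $-1$ on the first homology of every boundary torus. Therefore:

$(**)$ *If $v$ is thin, each orientation-preserving element of $\Gamma$ acts on the first homology of all boundary tori of $X$ by one and the same sign.*

## 7. Constructing the match

**Proposition 7.** *The homeomorphism $f$ gives a match.*

*Proof.* The tree isomorphism was constructed in §5.

**Axes.** The map $f$ takes the two axis directions on $T_e$ to those on $f(T_e)$. If an end of $e$ is hyperbolic, this follows from Proposition 6. If both ends are Seifert, the two directions are those of the two fibrations. This defines the bijection of axes. It respects base axes, and at a hyperbolic end it is induced by $\varphi$.

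**Seifert vertices.** Let $L_v$ have $k$ sides. The base orbifold of $X_v$ is glued from copies of $L_v$, indexed by $G_v$ modulo the span of the base colours. Fill in its punctures to get $\Sigma_v$.

In case (R), $\chi(\Sigma_v)=2^{k-2}(4-k)$. This determines $k\ge3$, so (M2) holds. Proposition 6 and Lemma 3 give (M1), and case (R) is complete.

In case (S), let $n$ be the number of changes. For types $\mathrm I_2$ and $\mathrm I_3$, the surface $\Sigma_v$ has four faces, $2k$ edges and $n+2(k-n)$ vertices. For the other types it is the double of $L_v$. This gives:

| Type | $\Sigma_v$ | Thinness |
|---|---|---|
| $\mathrm I_1$ | sphere | $v$ is thin |
| $\mathrm I_2$ | orientable, $\chi=4-n$ | $v$ is not thin; $k-n$ thin edges |
| $\mathrm I_3$ | non-orientable, $\chi=4-n$ | $v$ is not thin; $k-n$ thin edges |
| II | sphere, with one cone point of order 2 for each finite corner | no thin edges |

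If $\Sigma_v$ is a sphere in type $\mathrm I_2$, then $n=2<k$, so there is a thin edge. Thus $f$ preserves the four rows.

It follows that the axis bijections preserve which axes are monochrome. At an edge with a hyperbolic end, use $\varphi$. Otherwise each axis is the base axis of one end, and it is monochrome exactly when that end has type I.

The number of ideal corners is the degree of $v$. The axes show which of them are changes. The table then determines the number of finite corners, which is zero in type $\mathrm I_1$. Finally, $\mathrm{II}_2$ differs from $\mathrm{II}_1$ by having a change. This proves (M2).

**Spare colours.** Let $e$ be a thin edge of $\mathcal T^+$ at $v$, with colours $a,b$. Let $T$ be a boundary torus of $X_v$ over $e$. For spare colours $c$ of $e$ and $c'$ of $e'$, put
$$h=h(c,c')=f^{-1}\circ c'\circ f\circ c .$$
This homeomorphism of $N$ preserves orientation, preserves the preimage of every edge, and acts trivially on $H^1(N;\mathbb Z_2)$.

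The pieces over $v$ have in total two boundary tori over $e$. Both $c$ and $f^{-1}c'f$ exchange them, so $h$ preserves $T$ and $X_v$. Replacing $c$ or $c'$ by the other spare colour changes the action of $h$ on $H_1(T)$ by a sign, because $a+b$ acts as $-1$.

Declare that *$c$ corresponds to $c'$ if $h$ is unipotent on $H_1(T)$*. Since $chc=h^{-1}$, this does not depend on the choice of torus over $e$. The following cases show that $h$ or $-h$ is always unipotent, so the rule defines a bijection. They also verify the conditions on it.

- **$v$ is hyperbolic and not thin.** The map $\theta$ takes at least three colours to colours, so it permutes $C$. By Proposition 6, $h(c,\theta(c))$ acts as the identity on $H_1(T)$. So $\theta$ induces the spare bijection.
- **$v$ is hyperbolic and thin.** All edges at $v$ have the same spare colours, and $h$ gives an orientation-preserving element of $\Gamma$. By $(**)$, the spare bijections at these edges are defined and coincide. Use this common bijection to extend $\theta$ to a permutation of $C$.
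- **$v$ is Seifert.** The map $h$ preserves the orientation of $T$ and takes the fibre to $\varepsilon=\pm1$ times itself. So $\varepsilon h$ is unipotent on $H_1(T)$. In types $\mathrm I_1$ and $\mathrm I_2$ the base is orientable, so the fibres can be oriented coherently. In type $\mathrm I_1$ the sign $\varepsilon$ is then the same on all boundary tori. In type $\mathrm I_2$ a side colour fixes a fibre pointwise, so it preserves the orientation of the fibres. Hence $\varepsilon=1$ when $c$ and $c'$ are both side colours, and so the unused colours correspond. This proves (M3).

For (M1), it remains to check that $\theta$ matches the colours of corresponding free quadrangles $q$ and $q'$. If the belt of $q$ is not thin, it uses three colours and $q$ has the fourth. If the belt is thin, $h(\lambda(q),\lambda'(q'))$ fixes the torus over $q$ pointwise, so $\lambda(q)$ corresponds to $\lambda'(q')$. In both cases $\theta(\lambda(q))=\lambda'(q')$. ∎

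## 8. Proof of Theorem B and Corollary C

**Flag polytopes.** For flag polytopes other than the cube, the theorem follows from Propositions 1, 2 and 7.

By Theorem E, the cube is the only flag polytope that gives a Euclidean manifold. In case (S), its three pairs of opposite facets use disjoint sets of colours. So it has exactly two colourings up to isomorphism. The one with three colours gives the 3-torus. The other gives a Seifert manifold over a sphere with four cone points of order 2, whose fundamental group is non-abelian. This settles the cube.

**Arbitrary polytopes.** Apply Theorem A(1), cutting along all 3-belts, and use the uniqueness of the prime decomposition [AFW, Theorem 1.2.1]. Every summand admits an orientation-reversing homeomorphism, so orientations can be ignored.

In case (S), the manifold is the connected sum of the small covers over the summands of $P$. Simplices contribute $\mathbb RP^3$, and flag summands contribute aspherical manifolds. The theorem follows from the flag case.

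In case (R), suppose $P$ has $s$ simplex summands. For each mutation class $\kappa$ of flag polytopes, let $n_\kappa$ be the number of summands of $P$ in that class, and let $m_\kappa$ be their number of facets. Simplices contribute $S^3$. The manifold of the class $\kappa$ occurs $2^{m-m_\kappa}n_\kappa$ times, and $S^2\times S^1$ occurs
$$\beta=1+2^{m-4}(s-2)+\sum_\kappa 2^m n_\kappa\left(2^{-3}-2^{-m_\kappa}\right)$$
times. Also $m=3+s+\sum_\kappa n_\kappa(m_\kappa-3)$. So $s$ and the $n_\kappa$ determine the manifold.

Conversely, by the flag case, the manifold determines every $2^mn_\kappa$. From $\beta$ it then determines $2^m(s-2)$. Hence it determines
$$2^m(s-2)+\sum_\kappa2^mn_\kappa(m_\kappa-3)=2^m(m-5).$$
This is strictly increasing for $m\ge4$. So the manifold determines $m$, and therefore $s$ and all the $n_\kappa$. ∎

**Proof of Corollary C.** Consider a mutation along the belt of a quadrangle. Up to isomorphism, we may take $P_+$ to be the half containing the quadrangle. The colour of the quadrangle differs from the two interchanged colours, so the coloured polytope does not change. This proves (1).

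For flag $P$, the manifold $\mathbb R\mathcal Z_P$ is aspherical, and its fundamental group is the commutator subgroup of the right-angled Coxeter group of $P$ [PV]. Closed orientable aspherical 3-manifolds are determined by their fundamental groups [AFW, §2.1]. So (2) follows from Theorem B. ∎
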